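\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\dd{\mathrm d}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\vr{\varrho}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\bS{\mathbf S}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

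\begin{document}

\title{Second order rigidity in generalized isothermal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles, Carrapatoso and Hillairet proved that the rescaled density of an isothermal Euler, Korteweg or quantum Navier--Stokes flow on $\R^d$ converges weakly to a universal Gaussian $\Gamma$. We determine the next term. In the frame of the center of mass, the rescaled density equals $\Gamma+Q:\nabla^2\Gamma/\ln t+o(1/\ln t)$ for a constant symmetric matrix $Q$. Under the original assumptions, this holds against smooth test functions. Under the energy inequality, it holds strongly in $L^1$ with a quadratic weight, for pressure laws which need not be convex or monotone. The remainder cannot be improved. Without the energy inequality, even the strong convergence to $\Gamma$ may fail.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^d$, $d\ge1$, consider the system
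\begin{equation}\label{eq:NSK}
\left\{
\begin{aligned}
&\d_t\rho+\DIV(\rho u)=0,\\
&\d_t(\rho u)+\DIV(\rho u\otimes u)+\nabla P(\rho)
=\frac{\eps^2}{2}\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)+\nu\DIV(\rho Du),
\end{aligned}
\right.
\end{equation}
where $\eps,\nu\ge0$, $Du$ is the symmetric gradient, and $P(\rho)\sim\kappa\rho$ near vacuum for some $\kappa>0$. It contains the Euler ($\eps=\nu=0$), Korteweg ($\nu=0<\eps$) and quantum Navier--Stokes ($\nu>0$) equations. The mass $M=\int\rho$ is conserved, the center of mass $\bar x(t)=M^{-1}\int x\rho$ has constant velocity, and the energy
\begin{equation}\label{eq:E}
E(t)=\int_{\R^d}\Big(\frac12\rho|u|^2+\frac{\eps^2}2|\nabla\sqrt\rho|^2+F(\rho)\Big)\dd x,
\qquad F(\rho)=\rho\int_1^\rho\frac{P(r)}{r^2}\dd r,
\end{equation}
formally satisfies $\dot E=-\nu\int\rho|Du|^2$. Solutions spread at the rate $\tau$ given by
\begin{equation}\label{eq:tau}
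\ddot\tau=\frac{2\kappa}\tau,\quad\tau(0)=1,\quad\dot\tau(0)=0;
\qquad \tau\sim2t\sqrt{\kappa\ln t},\quad\dot\tau\sim2\sqrt{\kappa\ln t}.
\end{equation}
These equivalents as $t\to\infty$ do not depend on the initial values of $\tau$ and $\dot\tau$; see \cite{CG,CCH}. We set
\begin{equation}\label{eq:R}
R(t,y)=\frac{\pi^{d/2}}M\,\tau(t)^d\rho\big(t,\bar x(t)+\tau(t)y\big),\qquad\Gamma(y)=e^{-|y|^2}.
\end{equation}
Our starting point is the following result of Carles, Carrapatoso and Hillairet.

\begin{theorem}[From \cite{CCH}]\label{theo:CCH}
Let $P$ be convex with $P'(0)=\kappa>0$. Consider a global weak solution whose pseudo-energy (the energy of the rescaled system) is bounded and has a time integrable dissipation. Then $R(t)\rightharpoonup\Gamma$ weakly in $L^1(\R^d)$. If moreover $E(t)=o(\ln t)$, then $\int|y|^2R(t)\to\int|y|^2\Gamma$.
\end{theorem}

The density is not recentered in \cite{CCH}, which makes no difference here since $\bar x/\tau\to0$. The phenomenon was discovered by Carles and Gallagher \cite{CG} for the logarithmic Schr\"odinger equation. For that equation, Ferriere \cite{Fe} obtained the rate $(\ln t)^{-1/2}$ in the Wasserstein distance $W_1$. Solutions covered by Theorem~\ref{theo:CCH} were constructed in \cite{CCH2}, and a damped model was studied in \cite{Ch}; see also the survey \cite{Ca}. For general solutions, these works give convergence to the leading term, in weak topologies.

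In the laboratory frame the rate $(\ln t)^{-1/2}$ is sharp, but only because it is the size of $\bar x/\tau$. It does not tell how fast the \emph{shape} of the density becomes Gaussian, nor what remains of the initial data. We answer both questions. In loose terms (see Theorems~\ref{theo:weak}, \ref{theo:strong} and \ref{theo:sharp}), we prove:

\begin{theorem}\label{theo:loose}
Let $(\rho,u)$ be a global weak solution to \eqref{eq:NSK} with finite second moment, which satisfies the energy inequality. There is a symmetric matrix $Q$ such that, as $t\to\infty$,
\begin{equation}\label{eq:exp}
R(t)=\Gamma+\frac{Q:\nabla^2\Gamma}{\ln t}+o\Big(\frac1{\ln t}\Big)
\quad\text{in }L^1\big(\R^d,(1+|y|^2)\dd y\big).
\end{equation}
Under the first set of assumptions of Theorem~\ref{theo:CCH} alone, \eqref{eq:exp} holds against smooth test functions, but $R(t)$ need not converge in $L^1$.
\end{theorem}

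No smallness is assumed, and vacuum and shocks are allowed. For the isothermal Euler equation, every symmetric matrix $Q$ is attained by an explicit Gaussian solution. Thus each solution satisfying the energy inequality is $o(1/\ln t)$-close to an explicit one. Formula \eqref{eq:exp} is the analogue of the moment expansion for the heat equation \cite{DZ}, with $\ln t$ as time.

\smallbreak
The weak expansion follows by duality with the Fokker--Planck equation, which also underlies \cite{CG,CCH,Fe}. For the strong expansion, the relative entropy with respect to $\Gamma$ is not a suitable tool. It counts a small mass located far away linearly, so the Csisz\'ar--Kullback inequality loses a square root.

We use instead the variables $s=\ln t$, $z=x/t$. They turn \eqref{eq:NSK} into an isothermal Euler system with linear friction, up to terms which we control. We compare the solution with solutions of the heat equation built from its own density, so that they carry its tails. The comparison uses the relative energy method \cite{Da}, as in the diffusive limits of \cite{LT}. It is improved finitely many times by means of a local entropy inequality in space-time (Lemma~\ref{lem:local}). That inequality combines the transport proof of the logarithmic Sobolev inequality by Cordero-Erausquin \cite{CE} with Serre's view of the fluid as a divergence-free positive tensor \cite{Se}. For damped Euler equations, see also \cite{CCT} for another use of optimal transport, and \cite{HW} for expansions near a diffusion wave.

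\smallbreak
Section~\ref{sec:main} contains the definitions and the precise statements. In Section~\ref{sec:weak} we compute the expansion for Gaussian solutions, and then prove its weak form in general. The strong form is proved in Section~\ref{sec:strong}, and the counterexamples are built in Section~\ref{sec:sharp}.

\section{Weak solutions and second order behavior}\label{sec:main}

Throughout, $P$ is continuous on $[0,\infty)$, $P(0)=0$, and $\<x\>=\sqrt{1+|x|^2}$.

\begin{definition}\label{def:weak}
A global weak solution to \eqref{eq:NSK} is a collection $(\sqrt\rho,\sqrt\rho u,\bS)$, with $\sqrt\rho\ge0$ not identically zero, $\sqrt\rho u=0$ on $\{\rho=0\}$, and $\bS$ a symmetric tensor (zero if $\nu=0$), such that:
\begin{itemize}
\item[i)] $(\<x\>+|u|)\sqrt\rho$ and $(\eps+\nu)\nabla\sqrt\rho$ belong to $L^\infty_{\rm loc}(0,\infty;L^2)$, $\bS\in L^2_{\rm loc}(0,\infty;L^2)$, and $P(\rho)\in L^1_{\rm loc}(0,\infty;L^1)$.
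\item[ii)] In $\mathcal D'((0,\infty)\times\R^d)$,
\begin{gather*}
\d_t\rho+\DIV(\rho u)=0,\qquad\d_t(\rho u)+\DIV(\rho u\otimes u+\Pi)=0,\\
\Pi=P(\rho)I+\eps^2\Big(\nabla\sqrt\rho\otimes\nabla\sqrt\rho-\frac14\nabla^2\rho\Big)-\nu\sqrt\rho\,\bS.
\end{gather*}
\end{itemize}
\end{definition}

The tensor $\bS$ stands for $\sqrt\rho Du$, but we never use this relation. The solutions in Theorem~\ref{theo:CCH} satisfy Definition~\ref{def:weak}.

We take $\rho$ and $\rho u$ weakly continuous in time. By a cut-off argument, the first equation can be tested against functions with $|\phi|+|\d_t\phi|+\<x\>|\nabla\phi|\lesssim\<x\>^2$. The second can be tested against fields with $|\phi|+|\d_t\phi|\lesssim\<x\>$ whose space derivatives of orders one to three are bounded. In particular, $M$ is constant and $\bar x$ is affine.

\subsection{Main results}

The first result involves no energy inequality.

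\begin{theorem}\label{theo:weak}
Let $\eps,\nu\ge0$ and $\kappa>0$. Consider a global weak solution such that
\begin{equation}\label{eq:H}
\int_1^\infty\frac{\dot\tau}\tau\int_{\R^d}\Big(\rho\Big|u-\frac{\dot\tau}\tau x\Big|^2+\eps^2|\nabla\sqrt\rho|^2+|P(\rho)-\kappa\rho|+\nu\sqrt\rho\,|\bS|\Big)\dd x\,\dd t<\infty.
\end{equation}
There is a symmetric matrix $Q$ such that
\[
\int_{\R^d}\Big(R(t)-\Gamma-\frac{Q:\nabla^2\Gamma}{\ln t}\Big)\phi\,\dd y=o\Big(\frac1{\ln t}\Big),
\]
uniformly over smooth $\phi$ with $\|\nabla^j\phi\|_{L^\infty}\le1$ for $2\le j\le8$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:H} follows from the integrability of the dissipation in Theorem~\ref{theo:CCH}. Indeed, its first three terms are part of that dissipation. When $\nu>0$, the remaining part is a multiple of $\|\bS-\frac{\dot\tau}\tau\sqrt\rho I\|_{L^2}^2$, and $\dot\tau/\tau\in L^2(0,\infty)$. Taking $\phi$ quadratic, we see that the assumption $E(t)=o(\ln t)$ can be dropped from Theorem~\ref{theo:CCH}. Theorem~\ref{theo:weak} applies in particular to the viscous solutions constructed in \cite{CCH2}.
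\end{remark}

For the strong expansion, positivity of the pressure replaces convexity.

\begin{hyp}[Pressure law]\label{hyp:P}
There are $\kappa,c_0,C>0$ such that $P(\rho)\ge c_0\rho$ for all $\rho\ge0$, and
\[
|P(\rho)-\kappa\rho|\le\frac{C\rho}{|\ln\rho|^4}\ \text{ for }\rho\le\frac12,\qquad
F(\rho)\le C\big(P(\rho)+\rho\ln\rho\big)\ \text{ for }\rho\ge2.
\]
\end{hyp}

This covers $e^\rho-1$. It also covers every finite sum $\kappa\rho+\sum\kappa_j\rho^{\gamma_j}$, $\gamma_j>1$, which is positive on $(0,\infty)$, whatever the signs of the $\kappa_j$. Positivity is necessary: if $P(\rho_0)=0$ with $\rho_0>0$, then $\rho=\rho_0\mathbf 1_{|x|<1}$, $u=0$ is a stationary solution of the Euler equation.

\begin{definition}\label{def:diss}
A global weak solution is dissipative if $F(\rho)\in L^1_{\rm loc}(0,\infty;L^1)$ and $\dot E+\nu\|\bS\|_{L^2}^2\le0$ in $\mathcal D'(0,\infty)$. When $\eps=0<\nu$, we also require $\nabla\sqrt\rho\in L^2((1,\infty)\times\R^d)$.
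\end{definition}

The last requirement is the bound given by the dissipation of the BD-entropy in \cite{CCH,CCH2}.

\begin{theorem}\label{theo:strong}
Let $d\ge1$ and $\eps,\nu\ge0$, and let $P$ satisfy Assumption~\ref{hyp:P}. Every dissipative solution satisfies \eqref{eq:H}, and with $Q$ as in Theorem~\ref{theo:weak},
\[
\int_{\R^d}\<y\>^2\Big|R(t,y)-\Gamma(y)-\frac{Q:\nabla^2\Gamma(y)}{\ln t}\Big|\dd y=o\Big(\frac1{\ln t}\Big).
\]
\end{theorem}

Let $\eps>0$. For nonzero data in $H^1\cap L^2(\<x\>^2\dd x)$, the equation
\begin{equation}\label{eq:logNLS}
i\eps\d_t\psi+\frac{\eps^2}2\Delta\psi=\kappa\ln(|\psi|^2)\psi
\end{equation}
has a unique solution which is locally bounded in this space for $t\in\R$ \cite[Theorem~1.5]{CG}. Its Madelung transform $\rho=|\psi|^2$, $\rho u=\eps\operatorname{Im}(\bar\psi\nabla\psi)$ is a global weak solution with $\nu=0$, $P(\rho)=\kappa\rho$ and constant energy \cite[Proposition~1.7]{CCH2}. Hence:

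\begin{corollary}
The expansion \eqref{eq:exp} holds for $\rho=|\psi|^2$, for every such solution of \eqref{eq:logNLS}.
\end{corollary}

Finally, the remainder is optimal and the energy inequality is needed.

\begin{theorem}\label{theo:sharp}
Let $P(\rho)=\rho$ and $\nu=0$.
\begin{itemize}
\item[(a)] Let $d\ge1$, $\eps>0$, and let $\omega:(0,\infty)\to(0,1]$ decrease to $0$. There is a solution of \eqref{eq:logNLS} as above for which the $L^1$ norm of the remainder in \eqref{eq:exp} is not $O(\omega(\ln t)/\ln t)$.
\item[(b)] Let $d\in\{2,3\}$ and $\eps=0$. There is a global weak solution satisfying \eqref{eq:H}, with bounded pseudo-energy, that is,
\[
\operatorname*{ess\,sup}_{t>0}\Big(\int\rho\Big|u-\frac{\dot\tau}\tau x\Big|^2+\int R\ln\frac R\Gamma\Big)<\infty,
\]
and such that $\limsup_{t\to\infty}\|R(t)-\Gamma\|_{L^1}>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Like Theorem~\ref{theo:CCH}, Theorem~\ref{theo:strong} does not assert existence. For $\nu>0$, the energy inequality is not established in \cite{CCH2}. Also, the conditions at $0$ and at infinity in Assumption~\ref{hyp:P} leave out some convex laws allowed in \cite{CCH}. For those laws we only prove Theorem~\ref{theo:weak}.
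\end{remark}

\subsection{Normalization}

Rescaling $\rho$ and $t$, we assume from now on that $M=\kappa=1$; then $c_0\le1$. By a Galilean transform, we also assume $\bar x\equiv0$. This changes $E$ by a constant and subtracts from $u-\frac{\dot\tau}\tau x$ its mean with respect to $\rho$, so all the assumptions are preserved. We set $\lambda=\tau/\sqrt2$, so that $\ddot\lambda=1/\lambda$. Constants may depend on the solution.

\section{From explicit solutions to Theorem~\ref{theo:weak}}\label{sec:weak}

\subsection{Gaussian solutions}

Let $\eps=\nu=0$ and $P(\rho)=\rho$. If $\ddot\tau_j=2/\tau_j$ for $1\le j\le d$, then (see \cite{CCH})
\[
\rho=\prod_{j}\frac{e^{-x_j^2/\tau_j^2}}{\sqrt\pi\,\tau_j},\qquad u_j=\frac{\dot\tau_j}{\tau_j}x_j
\]
is a solution. The quantity $C_j=\dot\tau_j^2-4\ln\tau_j$ is constant and can take any real value. Since $\tau_j\sim\tau$,
\[
\dot\tau_j-\dot\tau=\frac{C_j+4\ln(\tau_j/\tau)}{\dot\tau_j+\dot\tau}=\frac{C_j+o(1)}{4\sqrt{\ln t}},
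\qquad\text{hence}\qquad\frac{\tau_j}\tau=1+\frac{C_j+o(1)}{8\ln t}.
\]
This gives \eqref{eq:exp} with $Q=\frac1{16}\diag(C_j)$. After a rotation, every symmetric matrix occurs.

\subsection{Proof of Theorem~\ref{theo:weak}}

We write $\<f,\phi\>=\int f\phi$. Let $\cB_N$ be the set of smooth functions with $\|\nabla^j\phi\|_{L^\infty}\le1$ for $2\le j\le N$.

\medskip\noindent\emph{Step 1.} We use the time $\si=\dot\lambda$. Then $\dd\si=\dd t/\lambda$, $\lambda=\lambda(0)e^{\si^2/2}$ and $\si^2\sim2\ln t$. With $x=\lambda y$, set
\[
n=\lambda^d\rho,\qquad V=u-\si y,\qquad m=nV,\qquad f=n-\gamma,
\]
where $\gamma$ is the standard Gaussian density. The equations become
\[
\d_\si n+\DIV m=0,\qquad\d_\si m+\si m+\nabla n+yn+\DIV T=\frac{\eps^2}{4\lambda^2}\nabla\Delta n,
\]
with $T=nV\otimes V+\lambda^d\big(\eps^2\nabla_x\sqrt\rho\otimes\nabla_x\sqrt\rho+(P(\rho)-\rho)I-\nu\sqrt\rho\,\bS\big)$. By \eqref{eq:H},
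\begin{equation}\label{eq:k}
\int_1^\infty\si k(\si)\,\dd\si<\infty,\qquad k:=\|T\|_{L^1}+\int n|V|^2+\lambda^{-2}.
\end{equation}
Let $\cL=\Delta-y\cdot\nabla$. For $\phi\in\cB_4$, we have $\frac{\dd}{\dd\si}\<f,\phi\>=\<m,\nabla\phi\>$ and
\begin{equation}\label{eq:mom}
\Big(\frac{\dd}{\dd\si}+\si\Big)\<m,\nabla\phi\>=\<f,\cL\phi\>+\<T,\nabla^2\phi\>-\frac{\eps^2}{4\lambda^2}\<n,\Delta^2\phi\>.
\end{equation}
By our normalization, $f$ annihilates affine functions and $\int m=0$.

\medskip\noindent\emph{Step 2.} The matrix $\mu=\frac12\<f,y\otimes y\>$ solves $\mu''+\si\mu'+2\mu=\int T$. Therefore $J=\si\mu'+(\si^2-1)\mu$ satisfies $J'=\si\int T$, and has a limit $J_\infty$ by \eqref{eq:k}. Since $(\si^{-1}e^{\si^2/2}\mu)'=\si^{-2}e^{\si^2/2}J$, we get $\si^2\mu\to J_\infty$. In particular $\int\<y\>^2n\lesssim1$, and $\int\<y\>|m|\lesssim\sqrt k$.

\medskip\noindent\emph{Step 3.} We prove a rough bound. Let $\phi\in\cB_4$, with $\phi(0)=0$ and $\nabla\phi(0)=0$ without loss of generality. For $1\le\si\le S$, set
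\[
\phi_\si(y)=\int\phi\Big(\frac\si Sy+\sqrt{1-\frac{\si^2}{S^2}}\,y'\Big)\gamma(y')\dd y'.
\]
Then $\si\d_\si\phi_\si=-\cL\phi_\si$ and $\|\nabla^j\phi_\si\|_{L^\infty}\le(\si/S)^j\|\nabla^j\phi\|_{L^\infty}$. Define
\[
X=\<f,\phi_\si\>+\frac1\si\<m,\nabla\phi_\si\>,\qquad
\psi_\si=\d_\si\Big(\frac{\phi_\si}\si\Big)=-\frac1{\si^2}(\cL+1)\phi_\si.
\]
By \eqref{eq:mom},
\begin{equation}\label{eq:X}
X'=\<m,\nabla\psi_\si\>+O(S^{-2}\si k).
\end{equation}
We have $|\nabla\psi_\si|=\si^{-2}|\cL\nabla\phi_\si|\lesssim S^{-2}\<y\>$ and $X(1)=O(S^{-2})$. By \eqref{eq:k} and the Cauchy--Schwarz inequality,
\[
|X(S)|\lesssim S^{-2}\Big(1+\int_1^S\sqrt k\,\dd\si\Big)\lesssim S^{-2}\big(1+\sqrt{\ln S}\big).
\]
Next, multiply \eqref{eq:mom} by $e^{\si^2/2}$, integrate, and split the integral at $S/2$. Uniformly in $\phi$, as $S\to\infty$,
\begin{equation}\label{eq:term}
S\,|\<m(S),\nabla\phi\>|\lesssim\sup_{S/2\le\si\le S}|\<f(\si),\cL\phi\>|+o(1).
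\end{equation}
The right hand side is bounded by Step 2. Hence $|\<f(\si),\phi\>|\lesssim\si^{-3/2}$ for all $\phi\in\cB_4$ and $\si\ge1$. We deduce that, for smooth $\zeta$,
\begin{equation}\label{eq:rough}
|\<f(\si),\zeta\>|\lesssim\si^{-1}\qquad\text{if }|\nabla^j\zeta|\le\<y\>^2\text{ for }0\le j\le4.
\end{equation}
Indeed, let $\chi$ be a cut-off at radius $\si^{1/4}$. Then $\chi\zeta\in C\si^{1/2}\cB_4$ and $\zeta_1=(1-\chi)\<y\>^2\in C\cB_4$. Since $n\ge0$, we have $|\<f,(1-\chi)\zeta\>|\le\<f,\zeta_1\>+2\<\gamma,\zeta_1\>$, and \eqref{eq:rough} follows.

\medskip\noindent\emph{Step 4.} Now let $\phi\in\cB_8$; all the estimates below are uniform in $\phi$. The operator $\cL$ preserves affine functions. In pairings with $f$, we may thus subtract from $\phi_\si$ its first order Taylor polynomial at $0$. After this,
\[
|\nabla^j\cL^i\phi_\si|\lesssim(\si/S)^2\<y\>^2,\qquad0\le i\le2,\quad0\le j\le4.
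\]
Since $\si\d_\si\psi_\si=\si^{-2}(\cL+2)(\cL+1)\phi_\si$, estimate \eqref{eq:rough} yields
\[
|\<f,\psi_\si\>|+\si|\<f,\d_\si\psi_\si\>|\lesssim S^{-2}\si^{-1}.
\]
We insert $\<m,\nabla\psi_\si\>=\frac{\dd}{\dd\si}\<f,\psi_\si\>-\<f,\d_\si\psi_\si\>$ in \eqref{eq:X}. For $1\le\si_1\le S$, this gives
\[
S^2|X(S)-X(\si_1)|\lesssim\frac1{\si_1}+\int_{\si_1}^\infty\si k\,\dd\si.
\]
By \eqref{eq:term} and \eqref{eq:rough}, $S^2X(S)=S^2\<f(S),\phi\>+o(1)$.

Let $B=\<\gamma,\nabla^2\phi\>$. For fixed $\si_1$, we have $S^2\nabla^2\phi_{\si_1}=\si_1^2B+O(\min(1,\<y\>/S))$. By dominated convergence,
\[
S^2X(\si_1)=B:(\si_1^2\mu+\si_1\mu')(\si_1)+o(1)=B:(J+\mu)(\si_1)+o(1).
\]
Letting $S\to\infty$ and then $\si_1\to\infty$, we obtain
\begin{equation}\label{eq:weakn}
\sup_{\phi\in\cB_8}\big|\<\si^2f(\si)-J_\infty:\nabla^2\gamma,\phi\>\big|\longrightarrow0\quad\text{as }\si\to\infty.
\end{equation}
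Since $n(y)=(2\pi)^{-d/2}R(y/\sqrt2)$, this is Theorem~\ref{theo:weak}, with $Q=J_\infty/4$. \qed

\section{From the heat flow to Theorem~\ref{theo:strong}}\label{sec:strong}

In this section, Assumption~\ref{hyp:P} holds and the solution is dissipative. Adding a linear term to $F$, we write
\[
F(\rho)=\rho\ln\rho+G(\rho),\qquad G(\rho)=\rho\int_0^\rho\frac{P(r)-r}{r^2}\dd r.
\]
Then $F(\rho)\ge\rho\min(\ln\rho,c_0\ln\rho)-C\rho$. We use the functions
\[
h(a|b)=a\ln\frac ab-a+b\ge(\sqrt a-\sqrt b)^2,\qquad\Omega(a,Z)=\frac{|Z|^2}{a+|Z|},
\]
where $a,b\ge0$ and $Z$ is a vector or a matrix. Both are jointly convex and homogeneous of degree one. Moreover $\Omega(a,Z)$ is comparable to $\min(|Z|,|Z|^2/a)$, and $\Omega(a,Z+Z')\le2\Omega(a,Z)+2\Omega(a,Z')$.

\subsection{Relative energy in freely expanding variables}

Set
\[
s=\ln t,\qquad z=x/t,\qquad\vr=t^d\rho,\qquad w=u-z.
\]
Writing again $\Pi$ for $t^d\Pi$, the system becomes
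\begin{equation}\label{eq:damped}
\d_s\vr+\DIV(\vr w)=0,\qquad\d_s(\vr w)+\vr w+\DIV(\vr w\otimes w+\Pi)=0.
\end{equation}
The second equation also reads $\d_s(\vr u)+\DIV(\vr u\otimes w+\Pi)=0$.

We need one crude bound. Let $I_2=\int|x|^2\rho$. The energy inequality and the classical estimate $\int\rho\ln_-\rho\lesssim\ln(2+I_2)$ give $\int\rho|u|^2\lesssim\ln(2+I_2)$ for $t\ge1$. As $\frac{\dd}{\dd t}\sqrt{I_2}\le\|\sqrt\rho u\|_{L^2}$, it follows that
\begin{equation}\label{eq:crude}
\int\vr\,(|z|^2+|u|^2)\,\dd z\lesssim s\qquad(s\ge1).
\end{equation}

Let $a=\lambda/t$, $b=a^2/2$ and $\beta=b'$, where primes are now derivatives in $s$. We have $a''+a'=1/a$ and $a\sim\sqrt{2s}$. Also $a'=(t\dot\lambda-\lambda)/t\sim1/\sqrt{2s}$, because $\frac{\dd}{\dd t}(t\dot\lambda-\lambda)=t/\lambda$. Hence
\[
\beta\to1,\qquad b\sim s,\qquad1-\beta-\beta'=-\frac{\beta^2}{2b}.
\]
Let $K_\theta$ be the kernel of $e^{\theta\Delta}$. A \emph{profile} is a positive integrable solution of $\d_s\bar\vr=\beta\Delta\bar\vr$, of the form $\bar\vr(s)=K_{b(s)-b(s')}*r$. We set $q=\ln\bar\vr$ and $\bar w=-\beta\nabla q$. Then $\d_s\bar\vr+\DIV(\bar\vr\bar w)=0$, and the defect in the momentum equation is
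\begin{equation}\label{eq:A}
\cA:=\d_s\bar w+\bar w\cdot\nabla\bar w+\bar w+\nabla q=-\beta^2\nabla\Big(\frac q{2b}+\Delta q+\frac12|\nabla q|^2\Big).
\end{equation}
The universal Gaussian is the profile $\cG_s=K_{b(s)}$. For it, $\cA=0$ and $z+\bar w=\frac{\dot\tau}\tau x$.

Let $p=t^d(P(\rho)-\rho)$, $g=t^dG(\rho)$ and $v=w-\bar w$. We define $\cH=\int h(\vr|\bar\vr)$ and
\begin{align*}
\cE&=\cH+\int\Big(\frac12\vr|v|^2+g\Big)+\frac{\eps^2}2\|\nabla_x\sqrt\rho\|_{L^2}^2+C_0s^{-3},\\
\cD&=\int\big(\vr|v|^2+|p|\big)+(\eps+\nu)\|\nabla_x\sqrt\rho\|_{L^2}^2+\nu t\|\bS\|_{L^2}^2.
\end{align*}
Here the $L^2$ norms are taken in $x$, and $C_0$ is a large constant. We write $\cE[\bar\vr]$, and so on, when the profile must be specified.

\begin{lemma}\label{lem:coerc}
If $\bar\vr\le s^C$, then for $s$ large,
\[
\cH+\int\vr|v|^2+s^{-3}\lesssim\cE\lesssim\cH+\cD+s^{-3},\qquad\int p_-\lesssim\frac{\cE}s.
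\]
\end{lemma}

\begin{proof}
Where $\vr\le t^{d/2}$, we have $|\ln\rho|\ge ds/2$, so $|p|\lesssim s^{-4}\vr$ and $|g|\lesssim s^{-3}\vr$.

Where $\vr>t^{d/2}$, we have $h(\vr|\bar\vr)\ge\frac12\vr\ln\vr\gtrsim s\vr$. There $p_-\le\vr\lesssim h/s$, and $g\lesssim|p|+h$ by the growth condition on $F$. Finally, on the same set,
\[
\vr\ln\vr+g=\vr\big(ds+F(\rho)/\rho\big)\ge\vr(c_0\ln\vr-C).
\]
As $\ln\bar\vr\le C\ln s$, this gives $h+g\ge\frac{c_0}2h$.
\end{proof}

\begin{lemma}\label{lem:rel}
Consider a profile with $\|\nabla\bar w\|_{L^\infty}\le\frac12$ and $\|\nabla^2\bar w\|_{L^\infty},\|\nabla^3\bar w\|_{L^\infty}\le1$ on a time interval. On this interval, in the sense of distributions,
\begin{equation}\label{eq:rel}
\cE'+c\,\cD\le\int\vr|\cA|^2+C\int p_-+\mathfrak r(s),
\end{equation}
where $c>0$, and $\mathfrak r\ge0$ is independent of the profile, with $\int_S^\infty\mathfrak r\lesssim e^{-S}$.
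\end{lemma}

\begin{proof}
Let $\bar u=z+\bar w$. Up to an additive constant,
\begin{equation}\label{eq:EvsE}
\cE=E+ds+\int\vr\Big(\frac12|\bar u|^2-u\cdot\bar u-q\Big)+C_0s^{-3}.
\end{equation}
The bounds on $\bar w$ make $\bar u$, $|\bar u|^2$ and $q$ admissible test functions. We have
\[
(\d_s+w\cdot\nabla)\bar u=\cA-\nabla q+v\cdot\nabla\bar u,\qquad(\d_s+w\cdot\nabla)q=v\cdot\nabla q-\DIV\bar w.
\]
Thus \eqref{eq:damped} and the energy inequality give
\[
\cE'+\nu t\|\bS\|_{L^2}^2\le-\int\vr v\cdot\cA-\int(\vr v\otimes v+\Pi-\vr I):(I+\nabla\bar w).
\]
The symmetric matrix $I+\nabla\bar w$ lies between $\frac12I$ and $\frac32I$. The right hand side is therefore at most
\[
-\frac14\int\vr|v|^2+\int\vr|\cA|^2-\frac{\eps^2}2\|\nabla_x\sqrt\rho\|_{L^2}^2-\frac12\int|p|+2d\int p_-+\frac{C\eps^2}{t^2}+C\nu\|\bS\|_{L^2}.
\]
The last term is at most $\frac\nu2t\|\bS\|_{L^2}^2+C/t$. If $\eps=0<\nu$, we add $\nu\|\nabla_x\sqrt\rho\|_{L^2}^2$ to both sides. Its integral over $s\ge S$ is $O(e^{-S})$ by Definition~\ref{def:diss}.
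\end{proof}

\subsection{A local entropy inequality}

The dissipation $\cD$ does not control the entropy at a fixed time. The next lemma will control its small scale part on average in time. Let $D=d+1$, let $B_r$ be the ball of radius $r$ in $\R^D$, and let $\chi(X)=c_D(1-|X|^2)_+^2$, with $\int\chi=1$.

\begin{lemma}\label{lem:local}
Let $f\ge0$, and let $A$ be a field of nonnegative symmetric $D\times D$ matrices. Assume that $f,A,\DIV A\in L^1(B_2)$ and $(\det A)^{1/D}\ge c_1f$, where $0<c_1\le1$. Then, with $\bar f=\int\chi f$,
\[
\int\chi\,h(f|\bar f)\le C(D,c_1)\int_{B_2}\Big(\Omega(f,A-fI)+\Omega(f,\DIV A)\Big).
\]
\end{lemma}

\begin{proof}
Mollify $(f,A)$ and add a small multiple of $(1,I)$. By the concavity of $\det^{1/D}$, the convexity of $\Omega$ and Fatou's lemma, it suffices to treat smooth $f>0$ and $A$, with $B_1$ on the right hand side.

By the theorems of Brenier and McCann \cite[Theorems~2.12 and 4.8]{Vi}, there is a convex $1$-Lipschitz function $\varphi$ whose gradient transports $\chi f$ to $\chi\bar f$. Its Alexandrov Hessian satisfies $\chi f=\bar f\chi(\nabla\varphi)\det\nabla^2\varphi$ almost everywhere in $B_1$.

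Set $\xi=\nabla\varphi-X$, $H=A/f$ and $\Psi(H)=\tr H-D-\ln\det H$. We have $\nabla^2\ln\chi\le-4I$ and $\ln\det(H\nabla^2\varphi)\le H:\nabla^2\varphi-D$. Hence
\[
\ln(f/\bar f)\le\nabla\ln\chi\cdot\xi-2|\xi|^2+H:(\nabla^2\varphi-I)+\Psi(H).
\]
The singular part of the distributional Hessian of $\varphi$ is nonnegative, so
\[
\int\chi A:(\nabla^2\varphi-I)\le-\int\xi\cdot\DIV(\chi A).
\]
Integrating the pointwise inequality against $\chi f$, we obtain
\[
\int\chi\,h(f|\bar f)\le\int_{B_1}\Big(\chi f\Psi(H)-\xi\cdot\big((A-fI)\nabla\chi+\chi\DIV A\big)-2\chi f|\xi|^2\Big).
\]
Since $\det H\ge c_1^D$, we have $f\Psi(H)\lesssim\Omega(f,A-fI)$. For the other terms, note that $\chi+|\nabla\chi|\lesssim\sqrt\chi$ and that $y=\sqrt\chi|\xi|$ is bounded. With $Z=|A-fI|+|\DIV A|$, they are at most $CZy-2fy^2\lesssim\min(Z,Z^2/f)$.
\end{proof}

\subsection{Tame profiles}

We now work on $[S,4S]$, with $S$ large. All constants are independent of $S$, and $X\preceq Y$ means $X\le C(\ln S)^CY$. A function $r$ is \emph{tame} if
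\[
S^{-C}\<z\>^{-d-1}\le r(z)\le S^C\<z\>^{-d-1}.
\]
Given $r>0$ and $\theta>0$, consider the probability densities
\[
\pi_z(z')=\frac{K_\theta(z-z')\,r(z')}{(K_\theta*r)(z)}.
\]
By the \emph{moments of $\pi_z$} we mean those of $(z-z')/\sqrt\theta$. For $j\ge1$, the tensor $\theta^{j/2}\nabla^j\ln(K_\theta*r)$ is a universal polynomial in the moments of order at most $j$.

\begin{lemma}\label{lem:tame}
Let $S\le s'<s\le4S$ and $\theta=b(s)-b(s')$.
\begin{itemize}
\item[(i)] If $r$ is tame, so is $K_\theta*r$. The moments of $\pi_z$ of any fixed order are $\preceq1$, uniformly in $z$, and $|\nabla^j\ln(K_\theta*r)|\preceq\theta^{-j/2}$ for $j\ge1$.
\item[(ii)] Let $\bar\vr_1,\bar\vr_2$ be profiles with values $r_1,r_2$ at time $s'$. Assume that the moments of order six of $\pi^1_z$ and $\pi^2_z$ are $\preceq1$ for $z$ in a set $U$. Then, at time $s$,
\[
\int_U\vr\big(\theta|\bar w_1-\bar w_2|^2+\theta^3|\cA_1-\cA_2|^2\big)\preceq\|\sqrt{r_1}-\sqrt{r_2}\|_{L^2}^2+\cH[\bar\vr_1].
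\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality $\<z\>\le2\<z'\>\<z-z'\>$ and its symmetric version show that $K_\theta*r$ is tame, and that $\pi_z(z')\le S^C\<z-z'\>^{d+1}K_\theta(z-z')$. Hence $\int e^{|z-z'|^2/8\theta}\pi_z\le S^C$, which gives the moment bounds.

(ii) Let $\Delta(z)=\|\sqrt{\pi^1_z}-\sqrt{\pi^2_z}\|_{L^2}\le\sqrt2$. By the Cauchy--Schwarz inequality, the moments of order at most three differ by $\preceq\Delta(z)$ on $U$. In view of \eqref{eq:A} and $\theta\le b(s)$, the left hand side is $\preceq\int\vr\Delta^2$.

The triangle inequality, used twice, gives
\[
\sqrt{\bar\vr_1(z)}\,\Delta(z)\le2\Big\|\sqrt{\bar\vr_1(z)\pi_z^1}-\sqrt{\bar\vr_2(z)\pi_z^2}\Big\|_{L^2}=2\Big(K_\theta*(\sqrt{r_1}-\sqrt{r_2})^2\Big)^{1/2}(z).
\]
We conclude with $\vr\le2\bar\vr_1+2h(\vr|\bar\vr_1)$.
\end{proof}

Set
\[
\ell=S^{1/(d+3)},\qquad N=4(d+3),\qquad\vartheta=\frac1{2(N+1)},\qquad S_k=(1+2k\vartheta)S.
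\]
Thus $\ell\le S^{1/4}$ and $S_{N+1}=2S$. Suppose that a profile starts from a tame function at a time $s_0\ge S$, and let $s_1\ge s_0+\ell/8$. Lemmas~\ref{lem:coerc}, \ref{lem:rel} and \ref{lem:tame}(i), with Gronwall's lemma, give
\begin{equation}\label{eq:gron}
\sup_{[s_1,4S]}\cE+\int_{s_1}^{4S}\cD\lesssim\cE(s_1)+\int_{s_1}^{4S}\!\!\int\vr|\cA|^2.
\end{equation}
Here and below we discard a null set of times. By \eqref{eq:EvsE}, this set does not depend on the profile.

A profile is \emph{of generation $k$} if it starts from a tame function at a time in $[S,S_k-\vartheta S]$. For such a profile we set
\[
\delta=\sup_{[S_k-\vartheta S,4S]}\cE+\int_{S_k-\vartheta S}^{4S}\cD,\qquad\alpha=\int_{S_k}^{4S}\!\!\int\vr|\cA|^2.
\]
Note that $\delta\gtrsim S^{-3}$, and that $|\nabla^jq|\preceq S^{-j/2}$ on $[S_k,4S]$ for $j\ge1$.

\subsection{Improvement of the profile}

\begin{proposition}\label{prop:step}
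Let $1\le k\le N$, and let $\bar\vr$ be a profile of generation $k$. There is a profile $\tilde\vr$ of generation $k+1$ such that
\[
\delta[\tilde\vr]\preceq\ell^{-1}\delta[\bar\vr]+\alpha[\bar\vr]+S^{-3}.
\]
\end{proposition}

\begin{proof}
Quantities without brackets refer to $\bar\vr$.

\medskip\noindent\emph{Step 1.} We first make the stress positive, by smoothing at a fixed scale in $x$. Let $\eta$ be the centered Gaussian density with covariance $L^2I$, where $L^2=1+\eps^2/c_0$. If $\eps=\nu=0$, let $\eta$ be the Dirac mass instead.

Split $\nu\sqrt\rho\,\bS=F_1+F_2$, where $F_1$ is the restriction to $\{\nu|\bS|\le c_0\sqrt\rho/4\}$. Then $|F_1|\le c_0\rho/4$ and $|F_2|\lesssim\nu^2|\bS|^2$. Define $\rho_*=\eta*\rho$, $\rho_*u_*=\eta*(\rho u)$ and
\[
\Sigma=\big[\eta*(\rho u\otimes u)-\rho_*u_*\otimes u_*\big]+\eta*(\Pi+F_2).
\]
The bracket is a nonnegative matrix. The Korteweg term is bounded below by the computation behind the positivity of the Husimi transform: for a unit vector $e$,
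\begin{multline*}
\eta*(\d_e\sqrt\rho)^2-\frac14\d_e^2\rho_*+\frac{\rho_*}{4L^2}\\
=\int\eta(x-x')\Big|\d_e\sqrt\rho(x')+\frac{(x-x')\cdot e}{2L^2}\sqrt\rho(x')\Big|^2\dd x'\ge0.
\end{multline*}
Hence $\Sigma\ge\frac{c_0}2\rho_*I$.

We pass to the variables $(s,z)$, writing again $\Sigma$ for $t^d\Sigma$. Then $(\vr_*,w_*,\Sigma)$ solves \eqref{eq:damped}, with the force $\mathbf f=t^{d+1}\DIV_x(\eta*F_2)$ on the right hand side of the second equation. We claim that, on $[S_k,4S]$,
\begin{equation}\label{eq:moll}
\int\Big(\vr_*|w_*-\bar w|^2+\Omega(\vr_*,\Sigma-\vr_*I)+|\mathbf f|\Big)\dd z\lesssim\cD+t^{-2}.
\end{equation}
We check this in the variable $x$.
\begin{itemize}
\item The sum of $\rho_*|u_*-\bar u|^2$ and the trace of the bracket is $\int\eta(x-x')\rho(x')|u(x')-\bar u(x)|^2\dd x'$, and $\bar u=z+\bar w$ is $2/t$-Lipschitz in $x$.
\item The terms $\eta*(P(\rho)-\rho)$ and $\eps^2\eta*(\nabla\sqrt\rho\otimes\nabla\sqrt\rho)$ have $L^1$ norms $\lesssim\cD$. Also $\|\mathbf f\|_{L^1(\dd z)}\lesssim\nu t\|\bS\|_{L^2}^2$.
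\item By the Cauchy--Schwarz inequality, $\eps^2\nabla^2\rho_*=2\eps^2\nabla\eta*(\sqrt\rho\nabla\sqrt\rho)$ and $\eta*F_1$ have squared norms $\lesssim\cD$ in $L^2(\dd x/\rho_*)$.
\end{itemize}

Convolution decreases $\int\rho\ln\rho$. The loss is at most $2L^2\|\nabla\sqrt\rho\|_{L^2}^2$, by de Bruijn's identity and the monotonicity of the Fisher information along the heat flow. So, for any positive integrable $r$ with $|\nabla_z\ln r|\le1$,
\begin{equation}\label{eq:gap}
-\frac Ct\le\int h(\vr|r)-\int h(\vr_*|r)\le C\cD+\frac Ct.
\end{equation}
Let $\mathfrak e$ be the sum of the integrand in \eqref{eq:moll}, of $\vr_*|\cA|^2$, and of $S^{-1}h(\vr_*|\bar\vr)$. Since $|\cA|^2$ is $1$-Lipschitz in $z$, we have
\begin{equation}\label{eq:e}
\int_{S_k}^{4S}\!\!\int\mathfrak e\lesssim\delta+\alpha,\qquad\sup_{[S_k,4S]}\int h(\vr_*|\bar\vr)\lesssim\delta.
\end{equation}

\medskip\noindent\emph{Step 2.} We show that $f=\vr_*/\bar\vr$ is close to its local means. In the variable $X=(s,z)$, set
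\begin{align*}
A&=f\,(1,w_*)\otimes(1,w_*)+\diag(0,\Sigma/\bar\vr),\\
A_0&=(1,\bar w)\otimes(1,\bar w)+\diag(0,I),
\end{align*}
and $B=A_0-I$, $Z=A-fA_0$. Then $A\ge0$, $\det A=f\det(\Sigma/\bar\vr)\ge(c_0f/2)^D$, and $\Omega(f,Z)\lesssim\mathfrak e/\bar\vr$. On $[S_k,4S]\times\R^d$, we have
\[
|B|+|\nabla_XB|+|\nabla_Xq|\preceq S^{-1/2}.
\]
In particular, the values of $\bar\vr$ on a ball of radius $2\ell$ are comparable. The equations read $\DIV_X(\bar\vr A)=(0,\mathbf f-\vr_*w_*)$ and $\DIV_X(\bar\vr A_0)=(0,\bar\vr(\cA-\bar w))$. Hence
\[
\DIV_XA=f\DIV_XB-Z\nabla_Xq+\big(0,\ \mathbf f/\bar\vr-f(w_*-\bar w+\cA)\big).
\]

Let $Y=(s_0,z')$, with $s_0\in\mathcal I=[S_k+2\ell,S_k+\vartheta S-2\ell]$. Consider the local mean
\[
\mu=\mu(Y)=\ell^{-D}\int\chi\Big(\frac{X-Y}\ell\Big)f(X)\dd X.
\]
We apply Lemma~\ref{lem:local}, rescaled to $B(Y,2\ell)$, to
\[
\hat f=f+\mu,\qquad\hat A=A+\mu(I-B).
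\]
The determinant condition holds with $c_1=c_0/2$, by the concavity of $\det^{1/D}$. With this choice $\hat A-\hat fI=Z+(f-\mu)B$, and $f\DIV_XB$ is replaced by $(f-\mu)\DIV_XB$ in the divergence. Thus
\[
\Omega(\hat f,\hat A-\hat fI)+\Omega(\hat f,\ell\DIV_X\hat A)\preceq\ell^2\Big(\frac{\mathfrak e}{\bar\vr}+\frac1S(\sqrt f-\sqrt\mu)^2\Big).
\]
We have $(\sqrt f-\sqrt\mu)^2\le2h(f|1)+2h(\mu|1)$. By Jensen's inequality, the integral of the last term over $B(Y,2\ell)$ is therefore controlled by that of $\mathfrak e/\bar\vr$. Moreover $h(f|\mu)\lesssim h(f+\mu|2\mu)$, because $h(x|1)/h(x+1|2)$ is bounded for $x\ge0$. Therefore
\[
\int_{B(Y,\ell/2)}\bar\vr\,h(f|\mu(Y))\,\dd X\preceq\ell^2\int_{B(Y,2\ell)}\mathfrak e\,\dd X.
\]
We integrate over $Y\in\mathcal I\times\R^d$. By \eqref{eq:e}, the right hand side gives $\preceq\ell^{d+3}(\delta+\alpha)$.

The pairs $(s_0,s_1)$ with $s_0\in\mathcal I$ and $\ell/8\le s_1-s_0\le\ell/4$ fill an area comparable to $S\ell=\ell^{d+4}$. We can thus fix such a pair for which
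\begin{equation}\label{eq:good}
\cD(s_1)+\iint_{|z-z'|\le\ell/4}\bar\vr(s_1,z)\,h\big(f(s_1,z)\big|\mu(s_0,z')\big)\dd z\,\dd z'\preceq\frac{\delta+\alpha}\ell.
\end{equation}

\medskip\noindent\emph{Step 3.} We define the new profile. For a large constant $m$, let $\hat\mu$ be the truncation of $\mu(s_0,\cdot)$ to the interval $[S^{-m},S^m]$. Let $\tilde\vr$ be the profile equal to $\hat\mu\,\bar\vr(s_0)$ at time $s_0$. This function is tame, so $\tilde\vr$ is of generation $k+1$.

Let $\pi_z$ be associated with $\bar\vr(s_0)$ and $\theta=b(s_1)-b(s_0)$, which is comparable to $\ell$. Then $\tilde\vr/\bar\vr=\int\hat\mu\,\pi_z$ at time $s_1$. By convexity, at this time,
\[
\int h(\vr_*|\tilde\vr)\le\iint\bar\vr(z)\,h\big(f(z)\big|\hat\mu(z')\big)\pi_z(z')\,\dd z'\dd z.
\]
The bound on $\nabla_Xq$ gives $\pi_z(z')\lesssim e^{|z-z'|/\ell}K_\theta(z-z')$. So $\pi_z\lesssim1$, and $\pi_z$ gives mass $O(e^{-c\ell})$ to $\{|z-z'|>\ell/4\}$.

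On that set we use $h(f|\hat\mu)\le h(f|1)+mf\ln S+S^m$. Its contribution is $\lesssim e^{-c\ell}(\delta+S^{C+m})$.

On $\{|z-z'|\le\ell/4\}$ we use
\[
h(f|\hat\mu)\le h(f|\mu)+S^{-m}+f\ln_+(S^{-m}\mu).
\]
The first term is controlled by \eqref{eq:good}. Since $\int\vr_*=1$, we have $\mu(s_0,z')\lesssim1/\bar\vr(s_1,z)\le S^C\<z\>^{d+1}$ on this set. Hence $\ln_+(S^{-m}\mu)\lesssim S^{2(C-m)/(d+1)}\<z\>^2$, with $C$ independent of $m$. By \eqref{eq:crude} and $\int\bar\vr\le S^C$, the last two terms contribute $O(S^{-3})$ if $m$ is large enough.

Together with \eqref{eq:gap} and \eqref{eq:good}, this gives
\begin{equation}\label{eq:newH}
\cH[\tilde\vr](s_1)\preceq\ell^{-1}(\delta+\alpha)+S^{-3}.
\end{equation}

\medskip\noindent\emph{Step 4.} By Jensen's inequality and \eqref{eq:e},
\[
\big\|\sqrt{\tilde\vr(s_0)}-\sqrt{\bar\vr(s_0)}\big\|_{L^2}^2\le\int\bar\vr(s_0)\,h(\mu(s_0,\cdot)|1)\lesssim\delta.
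\]
Lemma~\ref{lem:tame} then yields
\[
\int\vr|\tilde w-\bar w|^2(s_1)\preceq\frac\delta\ell,\qquad
\int_{s_1}^{4S}\!\!\int\vr|\cA[\tilde\vr]-\cA|^2\preceq\int_{s_1}^{4S}\frac{\delta\,\dd s}{(s-s_0)^3}\lesssim\frac\delta{\ell^2}.
\]
The first bound, \eqref{eq:good}, \eqref{eq:newH} and Lemma~\ref{lem:coerc} give $\cE[\tilde\vr](s_1)\preceq\ell^{-1}(\delta+\alpha)+S^{-3}$. Since $s_1\le S_{k+1}-\vartheta S$, the second bound and \eqref{eq:gron} conclude the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:strong}}

\begin{proposition}\label{prop:heat}
Condition \eqref{eq:H} holds. For $s'$ large and all $s\ge s'$,
\begin{equation}\label{eq:heat}
\big\|\vr(s)-K_{b(s)-b(s')}*\vr(s')\big\|_{L^1}\lesssim\frac{(\ln s')^C}{(s')^{3/2}},\qquad\int\vr|w|^2(s')\lesssim\frac{(\ln s')^C}{s'}.
\end{equation}
\end{proposition}

\begin{proof}
We run the iteration twice.

\medskip\noindent\emph{Step 1.} The profile equal to $\<z\>^{-d-1}$ at time $S$ is of generation $1$. It has $\delta\lesssim S$, by \eqref{eq:crude}, \eqref{eq:EvsE} and \eqref{eq:gron}. For every generation, \eqref{eq:A} gives $|\cA|\preceq S^{-3/2}$ on $[S_k,4S]$, so $\alpha\preceq S^{-2}$.

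We apply Proposition~\ref{prop:step} $N$ times. As $\ell^N=S^4$, we obtain a profile with $\cE\preceq S^{-2}$ on $[2S,4S]$. Since $|\bar w|\preceq S^{-1/2}$, the second bound in \eqref{eq:heat} follows. Moreover $\|\vr-\bar\vr\|_{L^1}\le2\sqrt{\cH}+\cH$, and the heat flow contracts $L^1$. Hence
\begin{equation}\label{eq:heat0}
\big\|\vr(s)-K_{b(s)-b(s')}*\vr(s')\big\|_{L^1}\preceq S^{-1},\qquad2S\le s'\le s\le4S.
\end{equation}
By lower semicontinuity, these bounds extend to the exceptional times.

\medskip\noindent\emph{Step 2.} By Lemma~\ref{lem:coerc}, $\int p_-\preceq S^{-3}$ on $[2S,4S]$. So $\int p_-$ is integrable at infinity. We apply \eqref{eq:rel} to the profile $\cG$, for which $\cA=0$ and $\cE\ge0$, and find that $\cD[\cG]$ is integrable at infinity. Since $t\dot\tau/\tau\to1$ and $\|\bS\|_{L^2}\le t\|\bS\|_{L^2}^2+1/t$, this gives \eqref{eq:H}.

Theorem~\ref{theo:weak} now applies. Set
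\[
\cR_s=\vr(s)-\cG_s-J_\infty:\nabla^2\cG_s.
\]
Since $z=\sqrt{2b}\,y$ and $2b\sim\si^2\sim2s$, \eqref{eq:weakn} reads
\begin{equation}\label{eq:weakz}
\sup\big\{|\<\cR_s,\phi\>|:\ |\nabla^j\phi|\le s^{1-j/2}\text{ for }2\le j\le8\big\}\longrightarrow0.
\end{equation}
If $|\phi|\le1$, then $|\nabla^jK_\theta*\phi|\lesssim\theta^{-j/2}$. By duality, $\|K_{b(s)-b(s/2)}*\cR_{s/2}\|_{L^1}=o(1/s)$. The function $\cG+J_\infty:\nabla^2\cG$ solves the same heat equation as the profiles. Hence \eqref{eq:heat0} gives
\begin{equation}\label{eq:L1rough}
\|\vr(s)-\cG_s\|_{L^1}\preceq S^{-1},\qquad S\le s\le4S.
\end{equation}

\medskip\noindent\emph{Step 3.} We improve the bound on $\alpha$. Let $\bar\vr$ be of generation $k$, and pick $s'\in[S_k-\vartheta S,S_k-\vartheta S/2]$. By \eqref{eq:L1rough},
\[
\big\|\sqrt{\bar\vr(s')}-\sqrt{\cG_{s'}}\big\|_{L^2}^2\preceq\delta+S^{-1}.
\]
For $s\ge S_k$, we apply Lemma~\ref{lem:tame}(ii) to $\bar\vr$ and $\cG$, with $U=\{|z|\le\sqrt S\ln S\}$. This is allowed because, under the kernel $\pi_z$ of $\cG$, the variable $z-z'$ is Gaussian with mean $\theta z/b(s)$ and covariance at most $2\theta I$. Outside $U$, we have $|\cA|^2\preceq S^{-3}$, and $\vr$ has mass $\preceq S^{-1}$ by \eqref{eq:L1rough}. As $\cA[\cG]=0$, we obtain
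\[
\alpha\preceq S^{-2}\delta+S^{-3}.
\]
Proposition~\ref{prop:step} now gives $\delta[\tilde\vr]\preceq\ell^{-1}\delta[\bar\vr]+S^{-3}$. Repeating Step 1, we get \eqref{eq:heat0} with $S^{-3/2}$ in place of $S^{-1}$. Summing over the intervals $[2^js',2^{j+1}s']$ yields \eqref{eq:heat}.
\end{proof}

It remains to show that $\int(s+|z|^2)|\cR_s|\,\dd z\to0$; this is Theorem~\ref{theo:strong} in the variable $z$.

Test \eqref{eq:weakz} against $|z|^2$ times a cut-off equal to $0$ for $|z|\le\frac12\sqrt s\ln s$ and to $1$ for $|z|\ge\sqrt s\ln s$. The Gaussian terms are negligible on its support, and $\vr\ge0$. Hence
\begin{equation}\label{eq:tail}
\int_{|z|\ge\sqrt s\ln s}|z|^2|\cR_s|\,\dd z\longrightarrow0.
\end{equation}

Next, let $|\phi|\le(s+|z|^2)\mathbf 1_{|z|\le\sqrt s\ln s}$. Set $s'=s^{3/4}$ and $\Phi=K_{b(s)-b(s')}*\phi$. By \eqref{eq:heat},
\[
|\<\cR_s,\phi\>-\<\cR_{s'},\Phi\>|\lesssim s^{-1/8}(\ln s)^C.
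\]
We have $|\nabla^j\Phi|\lesssim s^{-j/2}(s+|z|^2)$ for each $j\ge0$. Split $\Phi$ by a cut-off at radius $\sqrt s$. The inner part has derivatives of order $j\ge2$ bounded by $Cs^{1-j/2}\le C(s')^{1-j/2}$, so \eqref{eq:weakz} applies to it at time $s'$. The outer part is bounded by $C|z|^2\mathbf 1_{|z|\ge\sqrt s}$, so \eqref{eq:tail} applies to it at time $s'$.

Thus $\<\cR_s,\phi\>\to0$, uniformly in $\phi$. Together with \eqref{eq:tail}, this proves Theorem~\ref{theo:strong}. \qed

\section{On the sharpness of the statements}\label{sec:sharp}

\subsection{Slow remainders: proof of Theorem~\ref{theo:sharp}(a)}

For $v\ge1$, let $\Lambda(v)=\min(v^{1/8},\omega(v)^{-1/3})$. This function is nondecreasing and tends to infinity. Choose $v_k$, with $v_{k+1}\ge2v_k\ge2$, such that $\sum\Lambda(v_k)^{-1/2}<\infty$.

We prescribe the solution at the time $t_*=e^{s_*}=1+\eps$. Let $\sqrt{\vr(s_*)}$ be a sum of multiples of a fixed smooth even bump supported in the unit ball, translated to the points $\pm4v_ke_1$. We take the masses proportional to $v_k^{-2}\Lambda(v_k)^{-1/2}$, with total mass one. Then $\psi(t_*)=\sqrt\rho\,e^{i|x|^2/2\eps t_*}$ belongs to $H^1\cap L^2(\<x\>^2\dd x)$. The corresponding solution has $\bar x\equiv0$ and $\vr w=0$ at time $s_*$.

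Assume that its remainder is $O(\omega(s)/s)$ in $L^1$. We will deduce that
\begin{equation}\label{eq:contr}
\int_{z_1>3v}\vr(s_*)\lesssim\frac1{v^2\Lambda(v)}\qquad\text{for large }v,
\end{equation}
which is false along $v=v_k$.

\medskip\noindent\emph{Step 1.} Let $s_v=v^{3/2}$. We bound $m_v=\int_{z_1>v}\vr(s_v)$. Set $s=v^2/\Lambda^2\ge v^{7/4}$, where $\Lambda=\Lambda(v)$. By assumption,
\[
\int_{z_1>v}(\vr(s)-\cG_s)\lesssim\frac{\omega(v)+e^{-c\Lambda^2}}s.
\]
Let $\Phi$ be $K_{b(s)-b(s_v)}*\mathbf 1_{z_1>v}$ minus its first order Taylor polynomial at $0$. By \eqref{eq:heat}, the left hand side equals $\<\vr(s_v)-\cG_{s_v},\Phi\>+O(v^{-17/8})$. Gaussian tail bounds give
\[
|\Phi|\le Ce^{-c\Lambda^2}\frac{z_1^2}s\ \text{ if }z_1\le\frac v2,\qquad
\Phi\ge\frac12\mathbf 1_{z_1>v}-Ce^{-c\Lambda^2}\frac{z_1^2}s\ \text{ if }z_1>\frac v2.
\]
The contribution of $\cG_{s_v}$ on $\{z_1>v/2\}$ is $O(e^{-c\sqrt v})$. By Theorem~\ref{theo:strong}, $\int|z|^2|\vr-\cG|$ is bounded. Hence
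\[
m_v\lesssim\frac{\Lambda^2}{v^2}\big(\omega(v)+e^{-c\Lambda^2}\big)+v^{-17/8}\lesssim\frac1{v^2\Lambda(v)}.
\]

\medskip\noindent\emph{Step 2.} Let $\phi_v(z_1)=\ln(1+e^{z_1-2v})$ and $X_v(s)=\int\vr(\phi_v+w_1\phi_v')$. We have $\phi_v''\ge0$ and $\phi_v^{(4)}\le\phi_v''$. By \eqref{eq:damped}, for $s\ge s_*$,
\[
X_v'=\int(\vr w_1^2+\Pi_{11})\phi_v''\ge\int\vr\Big(\phi_v''-\frac{\eps^2}{4t^2}\phi_v^{(4)}\Big)\ge0.
\]
Next, $0\le\phi_v-\phi_{2v}\le2v\mathbf 1_{z_1>v}+e^{-v}$ and $|\phi_v'-\phi_{2v}'|\le\mathbf 1_{z_1>v}+e^{-v}$. Also $\int\vr|w|^2(s_v)\le1/v$ by \eqref{eq:heat}. Therefore
\[
X_v(s_v)\le X_{2v}(s_v)+2vm_v+\sqrt{m_v/v}+2e^{-v}\le X_{2v}(s_{2v})+\frac C{v\Lambda(v)}.
\]
By \eqref{eq:tail} and \eqref{eq:heat}, $X_v(s_v)\to0$ as $v\to\infty$. Summing over $v,2v,4v,\dots$, we find
\[
v\int_{z_1>3v}\vr(s_*)\le X_v(s_*)\le X_v(s_v)\lesssim\frac1{v\Lambda(v)}.
\]
This is \eqref{eq:contr}. \qed

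\subsection{Failure of strong convergence: proof of Theorem~\ref{theo:sharp}(b)}

We use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, in the following form due to Chen, Vasseur and Yu \cite[Lemma~3.1]{CVY}. The pressure law plays no role in it.

\begin{lemma}[From \cite{CVY}]\label{lem:CVY}
Let $d\in\{2,3\}$, and let $O\subset\R\times\R^d$ be an open cube. Let $\rho>0$, a vector field $j$ and a positive definite symmetric tensor $\mathfrak R$ be continuous on $\overline O$. There are a bounded vector field $\tilde j$ and a bounded symmetric traceless tensor $\tilde U$, both vanishing outside $O$, such that $\DIV\tilde j=0$ and $\d_t\tilde j+\DIV\tilde U=0$ in the sense of distributions, and
\[
\frac{(j+\tilde j)\otimes(j+\tilde j)}\rho=\frac{j\otimes j}\rho+\mathfrak R+\tilde U\quad\text{a.e. in }O.
\]
\end{lemma}

\noindent\emph{Step 1.} Let $e:[0,\infty)\to(0,1]$ be smooth, equal to $1$ near each integer $k\ge2$, with $\int_0^\infty e\,\dd t$ small. Let $\ddot\lambda_e=(1+e)/\lambda_e$, with the same initial data as $\lambda$. Then
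\[
\rho^0=\lambda_e^{-d}\gamma(x/\lambda_e),\qquad u^0=\frac{\dot\lambda_e}{\lambda_e}x
\]
solves the equations of Definition~\ref{def:weak} with $\Pi$ replaced by $(1+e)\rho^0I$.

In the time $\si$ of Section~\ref{sec:weak}, the ratio $r=\lambda_e/\lambda$ satisfies $r''+\si r'+r=(1+e)/r$. So $W=\frac12(r'^2+r^2-1)-\ln r$ satisfies $W(0)=0$ and $W'=-\si r'^2+er'/r$. Since $\int e\,\dd\si$ is small, a continuity argument gives
\[
W+\int_0^\si\si r'^2\le1.
\]
In particular $r$, $1/r$ and $r'$ are bounded. We also have $\int\rho^0|u^0-\frac{\dot\tau}\tau x|^2=d\,r'^2$, and $w^0=u^0-x/t$ is bounded on $\{|x|\le\lambda_e,\ t\ge1\}$.

\medskip\noindent\emph{Step 2.} We add oscillations to the density. Let $0\le\chi_k\le1$ be cut-offs with disjoint compact supports in $\{e=1,\ |t-k|<\frac12,\ |x|<\lambda_e\}$, equal to $1$ on $\{t=k,\ |x|\le\lambda_e/2\}$. In the variables $(s,z)$, set
\[
\Psi=\delta\sum_kN_k^{-2}\chi_k\,\vr^0\cos(N_kz_1).
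\]
We add $\d_1^2\Psi$ to the density, $-\d_s\d_1\Psi\,e_1$ to the momentum $\vr^0w^0$, and $(\d_s^2+\d_s)\Psi\,e_1\otimes e_1$ to the total momentum flux. This preserves \eqref{eq:damped}, the mass and the center of mass. On the support of $\chi_k$, the first addition is $-\delta\chi_k\vr^0\cos(N_kz_1)+O(1/N_k)$, and the other two are $O(1/N_k)$.

Fix $\delta>0$ small, and then each $N_k$ large. We obtain a smooth solution $(\rho,u^1)$ of the equations with $\Pi$ replaced by $\rho I+\mathfrak R$, where
\[
\tfrac12\rho^0\le\rho\le2\rho^0,\qquad|u^1-u^0|\lesssim e,\qquad0<\mathfrak R\le Ce\rho^0I.
\]
For real $a$ and $b$, the mean of $|a-b\cos|$ over a period is at least $2|b|/\pi$. For $N_k$ large, this gives $\|R(k)-\Gamma\|_{L^1}\ge c\delta$, with $c>0$ independent of $k$.

\medskip\noindent\emph{Step 3.} We apply Lemma~\ref{lem:CVY} with $j=\rho u^1$ on each unit cube of a tiling of $(0,\infty)\times\R^d$, and set $\rho u=j+\tilde j$. Then $(\rho,u)$ solves the isothermal Euler equation, and $\rho|u|^2=\rho|u^1|^2+\tr\mathfrak R$.

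In particular, it is a global weak solution, and $\<x\>\tilde j$ is integrable in $x$. Since $\DIV\tilde j=0$, we get $\int x\cdot\tilde j=0$ for almost every $t$. Consequently,
\[
\int\rho\Big|u-\frac{\dot\tau}\tau x\Big|^2=\int\Big(\rho\Big|u^1-\frac{\dot\tau}\tau x\Big|^2+\tr\mathfrak R\Big)\lesssim r'^2+e.
\]
The right hand side is bounded, and integrable with respect to $\frac{\dot\tau}\tau\dd t=\si\,\dd\si$. This gives \eqref{eq:H}. Finally, $\int R\ln(R/\Gamma)$ is bounded, because $\rho\le2\rho^0$ and $r$, $1/r$ are bounded. \qed

\end{document}
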